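\documentclass[onecolumn,12pt,journal,final]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bQ}{\bar{\mathcal Q}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{Storage-Latency Tradeoff of Cache-Aided Interference Networks with Three Receivers, Two Transmitters, or Small Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work studies the normalized delivery time (NDT) of a fully connected interference network with caches at both transmitters and receivers, under uncoded prefetching. The minimum NDT has been open even for the $3\times3$ network. We bound it from below by a linear program, and prove that the bound is exact in three regimes: at most three receivers, for any number of transmitters and all cache sizes; two transmitters, for any number of receivers and all cache sizes; and networks of any size with small transmitter caches and no receiver caches. Each precoder is a product of a neutralization factor and an alignment factor. The first factor cancels interference only modulo a low-dimensional space, which the second factor then aligns. In the first two regimes the first factor is built from poles of functions on an algebraic curve. In particular, the $3\times3$ network with transmitter caches of normalized size $\mu_T$ has minimum NDT $\max\{\frac73-2\mu_T,\frac32-\frac12\mu_T\}$.
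\end{abstract}

\section{Introduction}
Storing popular files near the users before they are requested shortens their delivery over a wireless network. For a shared link with receiver caches, this gain was quantified in \cite{MN}, and the exact tradeoff under uncoded prefetching was found in \cite{WTP,YMA}. Transmitter caches bring a different gain, because transmitters that store the same bits can cooperate. The authors in \cite{MNic} exploit this gain in the $3\times3$ interference channel. The lower bound in \cite{STS} shows that their scheme is optimal at cache size $\frac13$ and at cache sizes of at least $\frac23$, and leaves a gap in between. The works \cite{NMA,HND,XTL} place caches at both ends of a network of arbitrary size. The tradeoff is approximated within a factor of $2$ among one-shot linear schemes in \cite{NMA}, and within a factor of $13.5$ among all schemes in \cite{HND}. The bounds in \cite{XTL} meet when the caches are large enough to remove all interference, and on parts of the boundary of the cache size region.

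To our knowledge, no counterpart of the exact result in \cite{WTP,YMA} has been published for interference networks with more than two receivers. The obstacle lies in the intermediate cache sizes. There, cooperating transmitters can neutralize a signal at only some of its unintended receivers, and the remaining interference must be aligned although its effective channels are algebraically dependent.

In this work, we address this problem with the two tools that Cao and Tao \cite{CT} use for grid cellular networks. The first is a precoder of product form, also used in \cite{XTL}. One factor neutralizes part of the interference, the other consists of monomials in the effective channels \cite{CJ}, and decodability follows from algebraic independence \cite{AEV}. The second is a genie argument based on an invertible channel submatrix. Our contributions are as follows.

$\bullet$ \emph{Achievable NDT}: We require the first factor to neutralize interference only modulo a finite-dimensional space over a subfield. Subfiles with different levels of cooperation can then share one interference space, whereas \cite{MNic,XTL} deliver them in separate time intervals. We construct such factors for three receivers, for two transmitters, and for small transmitter caches.

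$\bullet$ \emph{Converse}: We combine the genie argument of \cite{CT} with the averaging over receiver orders of \cite{WTP,YMA}. The resulting bound holds for every network size, every uncoded placement and every delivery scheme. It matches the achievable NDT in all three regimes. Outside these regimes we determine the minimum NDT only within a factor of $2$.

Several ingredients come from other areas. Separating desired symbols by poles is the idea of cross-subspace alignment \cite{JSJ}, which was carried over to algebraic curves in \cite{MKH}. For two transmitters we obtain the curves from the duality theorem of \cite{BDPP}. The inequality needed to apply it is a polynomial form of the results of Keel and McKernan \cite{KM} and Rulla \cite{Rulla} on symmetric effective divisors, and we give a direct proof. The small-cache scheme combines aligned neutralization \cite{GJW} with a cyclic index structure similar to that of zigzag codes \cite{TWB}.

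Section II describes the model. Section III gives the achievable NDT, Section IV gives the converse, and Section V concludes. Three lemmas are proved in the appendices.

Notations: $[n]$ is the set $\{1,\dots,n\}$. We set $\binom nk=0$ unless $0\le k\le n$. The field of algebraic numbers is $\Bbbk\subset\mathbb C$. The $j$-th row of a matrix $\mathbf H$ is $\mathbf h_j$. The order of vanishing at a point $\xi$ of a curve is $\ord_\xi$, and the multiplicity along an irreducible subvariety $\Sigma$ is $\mult_\Sigma$.

\section{System Model}
\subsection{Interference Network Model}
There are $K_T\ge2$ transmitters and $K_R\ge2$ receivers, each with one antenna. In time slot $\eta$, receiver $j$ observes
\begin{align}
Y_j(\eta)=\sum_{p\in[K_T]}h_{jp}(\eta)X_p(\eta)+Z_j(\eta),
\end{align}
where the noises are independent $\mathcal{CN}(0,1)$ and each transmitter has average power at most $P$. The complex channel coefficients are i.i.d.\ over links and time, with a bounded density and a finite second moment. They are known at all nodes during delivery.

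\subsection{Cache Model}
The database consists of $L\ge K_R$ files of $F$ independent uniform bits each. In the placement phase, each transmitter stores at most $\mu_TLF$ of these bits and each receiver stores at most $\mu_RLF$ of them. The choice of bits is arbitrary, but no coding is applied and neither demands nor channels are known. In the delivery phase, receiver $j$ requests file $d_j$. Each transmitter sends a codeword of length $T$, which is an arbitrary function of its cache, the demands and the channels. Each receiver decodes from its cache and its received signal. The error probability must vanish as $F\to\infty$ for every demand vector.

Let $a_{r,t}$ be the fraction of the database stored at exactly $r$ receivers and $t$ transmitters. A bit stored at no transmitter must be stored at every receiver. Hence $\mathbf a=(a_{r,t})$ lies in the polytope $\mathcal A$ of nonnegative vectors with $a_{r,0}=0$ for $r<K_R$ and
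\begin{align}
\sum_{r,t}a_{r,t}=1,\qquad \sum_{r,t}r\,a_{r,t}\le K_R\mu_R,\qquad \sum_{r,t}t\,a_{r,t}\le K_T\mu_T.
\end{align}
We assume $\mu_R+K_T\mu_T\ge1$, so that $\mathcal A$ is nonempty.

\subsection{Performance Metric}
Following \cite{STS,XTL}, the NDT of a family of schemes is
\begin{align}
\tau\triangleq\limsup_{P\to\infty}\,\limsup_{F\to\infty}\frac{T\log P}{F}.
\end{align}
Its infimum over all uncoded placements and all delivery schemes is denoted by $\tau^*$.

\section{Achievable NDT}
For $\mathbf a\in\mathcal A$ and $1\le s\le\min\{K_T,K_R\}$, define
\begin{align}
D(\mathbf a)\triangleq\sum_{r,t}a_{r,t}\frac{K_R-r}{K_R},\qquad
E_s(\mathbf a)\triangleq\frac1s\sum_{r,t}a_{r,t}\frac{\binom st}{\binom{K_T}t}\frac{\binom{K_R-s}{r+1}}{\binom{K_R}r},
\end{align}
and let
\begin{align}
\tau_{\rm LP}\triangleq\min_{\mathbf a\in\mathcal A}\Big\{D(\mathbf a)+\max_sE_s(\mathbf a)\Big\}.
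\end{align}

\begin{theorem}\label{thm:ach}
The minimum NDT satisfies $\tau^*\le\tau_{\rm LP}$ in each of the following cases:
\begin{enumerate}
\item $K_R\le3$;
\item $K_T=2$;
\item $\mu_R=0$ and $1\le K_T\mu_T\le1+\frac{K_T-1}{K_T+2K_R-3}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:conv} below gives $\tau^*=\tau_{\rm LP}$ in these cases. In case 3, the value is
\begin{align}\label{eq:small}
\tau^*=1+\frac{K_R-1}{K_T}\,(2-K_T\mu_T).
\end{align}
\end{remark}

We use the placement and the coded messages of \cite{XTL}. Given $\mathbf a\in\mathcal A$, split each file so that every choice of $r$ receivers and $t$ transmitters exclusively stores a subfile of $a_{r,t}F/\big(\binom{K_R}r\binom{K_T}t\big)$ bits. For nonempty $\cQ\subseteq[K_R]$ and $\cS\subseteq[K_T]$, the \emph{message} $m=(\cQ,\cS)$ is the XOR over $j\in\cQ$ of the subfile of file $d_j$ stored at the receivers $\cQ\setminus\{j\}$ and the transmitters $\cS$. It is known to the transmitters in $\cS$, is desired by the receivers in $\cQ$, and interferes with those in $\bQ\triangleq[K_R]\setminus\cQ$. Delivering all messages satisfies the demands.

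Let $\kappa_mF$ be the length of message $m$. Each receiver desires $D(\mathbf a)F$ message bits. For $|\bQ|=i$, write $\kappa_m=x_i$ if $|\cS|=1$ and $\kappa_m=y_i$ if $|\cS|=2$. Then
\begin{align}\label{eq:E12}
E_1=\sum_i\binom{K_R-1}{i-1}x_i,\qquad 2E_2=\sum_i\binom{K_R-2}{i-2}(2x_i+y_i).
\end{align}
In cases 1 and 2 we show that $D+\max\{E_1,E_2\}$ is achievable for \emph{every} $\mathbf a\in\mathcal A$.

\subsection{Structure of the Precoders}
We treat the channel coefficients as elements of a field and describe the neutralization factor algebraically.

\begin{definition}
A \emph{design} consists of fields $\Bbbk\subseteq\mathbb F\subseteq\mathbb L$, a matrix $\mathbf H\in\mathbb L^{K_R\times K_T}$ whose entries are algebraically independent over $\Bbbk$, an $\mathbb F$-subspace $\mathcal I_j\subseteq\mathbb L$ of dimension at most $e_j$ for each receiver, and $n_m$ \emph{beams} $\mathbf u\in\mathbb L^{K_T}$ supported on $\cS$ for each message $m=(\cQ,\cS)$. For every receiver $j$ we require that
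\begin{itemize}
\item $\mathbf h_j\mathbf u\in\mathcal I_j$ for each beam of a message with $j\in\bQ$;
\item the elements $\mathbf h_j\mathbf u$, over all beams of messages with $j\in\cQ$, are $\mathbb F$-linearly independent modulo $\mathcal I_j$.
\end{itemize}
The vector $((n_m),(e_j))$ is the \emph{profile} of the design.
\end{definition}

The coordinates of the interference in a basis of $\mathcal I_j$ play the role of effective channels. They lie in $\mathbb F$, so aligning them does not disturb the desired signals.

\begin{lemma}\label{lem:design}
Suppose that for every $\epsilon>0$, some nonnegative linear combination of profiles satisfies $n_m\ge\kappa_m-\epsilon$ for all $m$ and $e_j\le e+\epsilon$ for all $j$. Then $\tau^*\le D(\mathbf a)+e$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:design}.
\end{IEEEproof}

Call a message \emph{free} if $|\cS|>|\bQ|$. Such a message has a zero-forcing beam on $|\bQ|+1$ transmitters, and this beam reaches every receiver in $\cQ$ because all minors of $\mathbf H$ are nonzero. This is a design with all $e_j=0$, so free messages can be ignored from now on.

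For the other messages, we let the channel vary along a curve and use the points where zero forcing becomes possible. Let $C$ be a smooth irreducible projective curve over $\mathbb C$. Let $\mathbf H$ have entries in its function field $\mathbb C(C)$ that are algebraically independent over $\Bbbk$. Let $\Delta_j$ be an effective divisor that bounds the poles of all entries of $\mathbf h_j$. At a point $\xi$ with local parameter $z$, the row $\mathbf h_j^\xi\triangleq z^{\Delta_j(\xi)}\mathbf h_j$ is regular.

\begin{lemma}\label{lem:curve}
Assign disjoint finite sets $\Xi_m\subset C$ to the messages. Suppose that for each $m=(\cQ,\cS)$ and $\xi\in\Xi_m$ there are integers $0\le b_\xi\le c_\xi$ and a vector $\mathbf v_\xi$ of functions regular at $\xi$, supported on $\cS$, such that
\begin{align}
\ord_\xi(\mathbf h_j^\xi\mathbf v_\xi)\ge c_\xi\ \text{ for }j\in\bQ,\qquad
\ord_\xi(\mathbf h_j^\xi\mathbf v_\xi)\le b_\xi\ \text{ for }j\in\cQ.
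\end{align}
Then there is a design with $e_j=\deg\Delta_j$ and $n_m=\sum_{\xi\in\Xi_m}(c_\xi-b_\xi)$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:curve}.
\end{IEEEproof}

\subsection{$K_R\le3$ (Three Receivers)}\label{sec:three}
A message that is not free has either $|\cS|=1$ or $|\cS|=|\bQ|=2$. By rational approximation and scaling, we may assume that the sizes $\kappa_m$ and $e=\max\{E_1,E_2\}$ are integers. We apply Lemma \ref{lem:curve} to the projective line with coordinate $z$, taking $\Delta_j=e\cdot\infty$ and $(b_\xi,c_\xi)=(0,1)$ throughout.

We first place the messages with $|\cS|=1$. Give each of them a set $\Xi_m\subset\Bbbk$ of $\kappa_m$ points, all distinct. For a link $(j,p)$, the messages with $\cS=\{p\}$ and $j\in\bQ$ own $E_1$ points by \eqref{eq:E12}. Let $\pi_{jp}\in\Bbbk[z]$ be the monic polynomial whose roots are these points and $e-E_1$ further points of $\Bbbk$ used nowhere else. Put
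\begin{align}
h_{jp}=c_{jp}\,\pi_{jp}(z),
\end{align}
with constants $c_{jp}\in\mathbb C$ algebraically independent over $\Bbbk$. The entries $h_{jp}$ are then algebraically independent too. At a point of the message $(\cQ,\{p\})$, the entry $h_{jp}$ vanishes exactly when $j\in\bQ$. So the $p$-th unit vector serves as $\mathbf v_\xi$. This step is valid for every $K_R$, and it completes the case $K_R=2$.

Now let $K_R=3$ and consider the message with $\bQ=\{j,j'\}$ and $\cS=\{p,q\}$. Polynomials in different columns are coprime, and two polynomials in the same column share $x_2$ roots. Therefore the corresponding minor factors as
\begin{align}
h_{jp}h_{j'q}-h_{jq}h_{j'p}=c_{jp}c_{j'q}\,\rho(z)\big(A(z)-\chi B(z)\big),\qquad
\chi=\frac{c_{jq}c_{j'p}}{c_{jp}c_{j'q}},
\end{align}
where $\rho,A,B\in\Bbbk[z]$, and $A,B$ are coprime and monic of degree $2e-2x_2$. By \eqref{eq:E12}, this degree is at least $y_2$.

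Since $\chi$ is transcendental and the critical values of $A/B$ are algebraic, $A-\chi B$ has $2e-2x_2$ distinct roots. Each root $\xi$ satisfies $\chi\in\Bbbk(\xi)$, so it is transcendental and differs from all points used above. No other $2\times2$ minor vanishes at $\xi$. Otherwise its ratio $\chi'$ would also lie in $\Bbbk(\xi)$, whereas $\chi$ and $\chi'$ are multiplicatively independent monomials in the $c_{jp}$ and hence algebraically independent.

Let $\Xi_m$ consist of $y_2$ of these roots, and let $\mathbf v_\xi$ have entries $h_{jq}$ and $-h_{jp}$ in positions $p$ and $q$. Its products with the three rows are zero, the above minor, and another minor, up to sign. Thus Lemma \ref{lem:curve} gives $n_m=\kappa_m$ and $e_j=e$. Case 1 follows from Lemma \ref{lem:design}.

\subsection{$K_T=2$ (Two Transmitters)}
Write $K=K_R$ and $e=\max\{E_1,E_2\}$. By case 1 we may assume $K\ge3$. Up to a scalar, row $j$ of the channel is determined by $r_j=h_{j1}/h_{j2}\in\mathbb P^1$. A message that is not free can be zero-forced on the following subvariety of $X_0=(\mathbb P^1)^K$:
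\begin{align}
\Sigma_m=\begin{cases}
\{r_j=0\text{ for all }j\in\bQ\},&\cS=\{1\},\\
\{r_j=\infty\text{ for all }j\in\bQ\},&\cS=\{2\},\\
\{r_j=r_{j'}\text{ for all }j,j'\in\bQ\},&\cS=\{1,2\}.
\end{cases}
\end{align}
We need curves through a general point that meet each $\Sigma_m$ about $\kappa_m$ times for every $e$ units of degree. A hypersurface with too high a multiplicity along the $\Sigma_m$ would contain all such curves. The next lemma excludes this obstruction.

\begin{lemma}\label{lem:poly}
If $f\ne0$ is a form of multidegree $(\delta_1,\dots,\delta_K)$ on $X_0$, then
\begin{align}\label{eq:poly}
\sum_m\kappa_m\mult_{\Sigma_m}f\le e\sum_j\delta_j,
\end{align}
where the first sum runs over the messages that are not free.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:poly}.
\end{IEEEproof}

That there is no other obstruction follows from \cite[Theorems 2.2 and 2.4]{BDPP}, which we use in the following form. \emph{Let $X$ be a smooth complex projective variety of dimension $K$. A real numerical curve class that is nonnegative on all effective divisors is a limit of nonnegative combinations of strongly movable classes.} A strongly movable class is the pushforward of an intersection of $K-1$ very ample divisors on a birational modification of $X$.

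\emph{Step 1: The curve class.} Choose a smooth projective variety $X$ and a birational morphism $\pi:X\to X_0$ such that each $\mult_{\Sigma_m}$ is the order along a prime divisor $\Gamma_m\subset X$, and the $\Gamma_m$ are pairwise disjoint. Such an $X$ is obtained by blowing up the product of the ideals of the $\Sigma_m$, then the scheme-theoretic intersections of the resulting divisors, and resolving singularities. Messages of size zero are included here. In particular, the strict transforms of the hypersurfaces $\{r_j=0\}$, $\{r_j=\infty\}$ and $\{r_j=r_{j'}\}$ are among the $\Gamma_m$.

Let $\Psi$ be the sum of the exceptional prime divisors other than the $\Gamma_m$, and let $\Theta_j$ be the pullback of $\{r_j=\infty\}$. The $\Theta_j$ and the exceptional prime divisors form a basis of the real numerical divisor classes. Define a curve class $\gamma$ to take the value $e$ on each $\Theta_j$, the value $\kappa_m$ on each exceptional $\Gamma_m$, and the value $0$ on each component of $\Psi$. Any other prime divisor $Y$ is the strict transform of an irreducible hypersurface $\{f=0\}$, and Lemma \ref{lem:poly} gives
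\begin{align}
\gamma\cdot Y=e\sum_j\delta_j-\sum_{\Gamma_m\text{ exceptional}}\kappa_m\mult_{\Sigma_m}f
\ \ge\sum_{\Gamma_m\text{ not exceptional}}\kappa_m\mult_{\Sigma_m}f.
\end{align}
Hence $\gamma$ is nonnegative on all effective divisors, and
\begin{align}\label{eq:gamma}
\gamma\cdot\Theta_j=e,\qquad\gamma\cdot\Gamma_m\ge\kappa_m,\qquad\gamma\cdot\Psi=0.
\end{align}

\emph{Step 2: A design for each strongly movable class.} By Bertini's theorem, the irreducible complete intersections in such a class cover a dense open set. Choose one through a point that lies off $\Psi$ and the $\Gamma_m$, and whose coordinates are algebraically independent over $\Bbbk$. Let $\varphi:C\to X$ be the map from its normalization. The functions $r_j\in\mathbb C(C)$ are algebraically independent over $\Bbbk$, since any relation would hold at that point. Put $\mathbf h_j=c_j(r_j,1)$, with constants $c_j$ algebraically independent over the countable field $\Bbbk(r_1,\dots,r_K)$. Let $\Delta_j$ be the polar divisor of $r_j$, whose degree is $C\cdot\Theta_j$.

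The sets $\Xi_m=\varphi^{-1}(\Gamma_m)$ are finite and disjoint. For $\xi\in\Xi_m$, let $\mathbf v_\xi$ be the $p$-th unit vector if $\cS=\{p\}$. If $\cS=\{1,2\}$, fix $i\in\bQ$ and let $\mathbf v_\xi=(h_{i2}^\xi,-h_{i1}^\xi)^T$, so that $\mathbf h_i^\xi\mathbf v_\xi=0$. In all other instances, $\mathbf h_j^\xi\mathbf v_\xi$ is, up to a unit, the pullback of a local equation of a hypersurface $G_j$. According to $\cS$, this is $\{r_j=0\}$, $\{r_j=\infty\}$ or $\{r_j=r_i\}$. It contains $\Sigma_m$ exactly when $j\in\bQ$.
\begin{itemize}
\item If $j\in\bQ$, then $\pi^*G_j\ge\Gamma_m$. So the order at $\xi$ is at least $c_\xi\triangleq\ord_\xi\varphi^*\Gamma_m$.
\item If $j\in\cQ$, then $\pi^*G_j$ is supported on $\Psi$ and on divisors $\Gamma_{m'}$ disjoint from $\Gamma_m$. So the order is at most $\lambda\ord_\xi\varphi^*\Psi$, where $\lambda$ depends only on $X$.
\end{itemize}
With $b_\xi=\min\{c_\xi,\lambda\ord_\xi\varphi^*\Psi\}$, and after deleting the points where $b_\xi=c_\xi$, Lemma \ref{lem:curve} gives a design with
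\begin{align}\label{eq:profile}
e_j=C\cdot\Theta_j,\qquad n_m\ge C\cdot(\Gamma_m-\lambda\Psi).
\end{align}

\emph{Step 3: Passing to the limit.} The right-hand sides of \eqref{eq:profile} are linear in the class of $C$. Approximate $\gamma$ by nonnegative combinations of strongly movable classes. By \eqref{eq:gamma}, the same combinations of profiles satisfy the hypothesis of Lemma \ref{lem:design}. This proves case 2.

\subsection{$\mu_R=0$ and Small $\mu_T$ (Any Network Size)}
Write $K=K_R$, and choose $a_{0,1}=2-K_T\mu_T$ and $a_{0,2}=K_T\mu_T-1$. Every message is desired by a single receiver. Take indeterminates $c_{jp}$ and $z_p$, and put
\begin{align}
h_{jp}=c_{jp}z_p^{\,j},\qquad\mathbb L=\Bbbk(\{c_{jp}\},\{z_p\}),\qquad\mathbb F=\Bbbk(\{c_{jp}\},\{z_p^K\}).
\end{align}
The monomials in the $z_p$, with exponents taken modulo $K$, form an $\mathbb F$-basis of $\mathbb L$. Call a monomial in a given set of variables \emph{full} if none of its exponents is zero modulo $K$. Let every $\mathcal I_j$ be the span $\mathcal I$ of the $(K-1)^{K_T}$ full monomials in all variables.

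For the message $(\{j\},\{p\})$ and each full monomial $w$ in the variables other than $z_p$, use the beam with $u_p=z_p^{-j}w$. Receiver $j'$ obtains $c_{j'p}z_p^{j'-j}w$, which lies in $\mathcal I$ if $j'\ne j$.

For the message $(\{j\},\{p,q\})$ with $p<q$ and each full monomial $w$ in the variables other than $z_p,z_q$, use the beam with
\begin{align}
u_p=z_p^{-j}w,\qquad u_q=-\sum_{i\in[K]\setminus\{j\}}\frac{c_{ip}}{c_{iq}}\,z_p^{i-j}z_q^{-i}w.
\end{align}
Receiver $j'$ obtains
\begin{align}
c_{j'p}z_p^{j'-j}w-\sum_{i\ne j}\frac{c_{ip}c_{j'q}}{c_{iq}}\,z_p^{i-j}z_q^{j'-i}w.
\end{align}
The summands with $i\ne j'$ lie in $\mathcal I$. If $j'\ne j$, the summand with $i=j'$ neutralizes the first term.

For both kinds of beams, receiver $j$ obtains $c_{jp}w$ modulo $\mathcal I$. These monomials are distinct and not full, since their zero exponents occur exactly at $\cS$. We thus have a design with $e_j=(K-1)^{K_T}$ and $n_m=(K-1)^{K_T-|\cS|}$ for $|\cS|\le2$.

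Scale this profile so that $n_m=a_{0,1}/K_T$ when $|\cS|=1$. It then covers the messages with $|\cS|=2$ provided that
\begin{align}
\frac{a_{0,2}}{\binom{K_T}2}\le\frac{a_{0,1}}{K_T(K-1)},
\end{align}
which is the condition of case 3. By Lemma \ref{lem:design}, $\tau^*$ is at most the right-hand side of \eqref{eq:small}. That value is at most $\tau_{\rm LP}$, because every $\mathbf a\in\mathcal A$ has $D=1$, $E_1=(K-1)a_{0,1}/K_T$ and $a_{0,1}\ge2-K_T\mu_T$. This completes the proof of Theorem \ref{thm:ach}.

\subsection{Comparison with the Schemes in \cite{MNic,HND,XTL}}
Consider first the $3\times3$ network with $\mu_R=0$. Here $E_1=\frac23a_{0,1}$ and $E_2=\frac16(2a_{0,1}+a_{0,2})$. The cache constraint gives $a_{0,1}\ge2-3\mu_T$ and $2a_{0,1}+a_{0,2}\ge3-3\mu_T$. Both terms are minimized by using the two values of $t$ adjacent to $3\mu_T$, so
\begin{align}
\tau_{\rm LP}=\max\Big\{\frac73-2\mu_T,\ \frac32-\frac{\mu_T}2\Big\}.
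\end{align}
For $\frac13<\mu_T<\frac23$, this is strictly below the NDT $\frac{13}6-\frac32\mu_T$ of \cite{MNic,XTL}. At the new corner point $\mu_T=\frac59$, the NDT falls from $\frac43$ to $\frac{11}9$. In Section \ref{sec:three} this point corresponds to $e=2$, $x_2=1$ and $y_2=2$, so each receiver sees nine desired dimensions and two interference dimensions.

Consider next the $2\times5$ network with $\mu_R=\frac15$ and $\mu_T=\frac34$. The choice $a_{1,1}=a_{1,2}=\frac12$ gives $E_1=E_2=\frac3{10}$ and NDT $\frac{11}{10}$. The scheme of \cite{HND} gives $\frac75$, and that of \cite{XTL} gives $\frac43$ even when $\mu_T=1$.

Finally, consider the $K\times K$ network with $\mu_R=0$ and $K\mu_T=\frac43$. As $K\to\infty$, the NDT \eqref{eq:small} tends to $\frac53$, while those of \cite{HND,XTL} tend to $2$.

\section{Converse}
\begin{theorem}\label{thm:conv}
For all $K_T$, $K_R$ and all feasible cache sizes, $\tau^*\ge\tau_{\rm LP}$.
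\end{theorem}

We first prove an inequality for a fixed placement and fixed demands, and then average it.

\subsection{Genie-Aided Bound}
Fix distinct demands, an ordering $j_1,\dots,j_{K_R}$ of the receivers, and a set $\cT$ of $s$ transmitters. Put $\cR=\{j_1,\dots,j_s\}$. Let $\mathcal C_j$ be the cache of receiver $j$, and let $\mathcal U_j$ be the bits of file $d_j$ outside $\mathcal C_j$. Let $\cB$ contain, for every $i>s$, the bits of file $d_{j_i}$ that are stored neither at the receivers $j_1,\dots,j_i$ nor at a transmitter outside $\cT$. Let $\cG$ be all other bits of the database. Below, all information quantities are conditioned on the channels, $Y_j$ is the whole received sequence, and $O(1)$ is independent of $P$ and $F$.

Given $\cG$ and all received signals, the receivers $j_{s+1},j_{s+2},\dots$ can be simulated in this order. Indeed, the cache of $j_i$ lies in the union of $\cG$ and the files decoded earlier. Fano's inequality gives $|\cB|\le I(\cB;Y_{[K_R]}|\cG)+o(F)$.

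Given $\cG$, the inputs outside $\cT$ are known and can be subtracted. After that, in each slot, $Y_{\cR^c}-\mathbf AY_\cR$ contains only noise, where $\mathbf A=\mathbf H_{\cR^c,\cT}\mathbf H_{\cR,\cT}^{-1}$. Hence
\begin{align}
I(\cB;Y_{\cR^c}|Y_\cR,\cG)\le T\,\mathbb E\log\det(\mathbf I+\mathbf A\mathbf A^H).
\end{align}
This expectation is finite by Cramer's rule, because $\mathbb E\log^+(1/|\det\mathbf H_{\cR,\cT}|)<\infty$. The latter follows by induction on $s$: the determinant is affine in one entry $h$, with a smaller minor as coefficient, and a bounded density gives $\sup_c\mathbb E\log^+(1/|h+c|)<\infty$. Since the noises are independent, we obtain
\begin{align}\label{eq:B}
|\cB|\le\sum_{j\in\cR}I(\cB;Y_j|\cG)+T\,O(1)+o(F).
\end{align}

For $j\in\cR$, Fano's inequality gives $|\mathcal U_j|\le I(\mathcal U_j;Y_j|\mathcal C_j)+o(F)$. Both $\mathcal U_j$ and $\mathcal C_j$ lie in $\cG$, so
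\begin{align}\label{eq:U}
|\mathcal U_j|+I(\cB;Y_j|\cG)\le I(\cG,\cB;Y_j)+o(F)\le T(\log P+O(1))+o(F).
\end{align}
The last step uses the Gaussian entropy bound, the inequality $1+ab\le(1+a)(1+b)$ to separate the channel gain from the input power, and Jensen's inequality. Combining \eqref{eq:B} and \eqref{eq:U} yields
\begin{align}\label{eq:genie}
\sum_{j\in\cR}|\mathcal U_j|+|\cB|\le sT(\log P+O(1))+o(F).
\end{align}

\subsection{Lower Bound on the NDT}
Choose the distinct demands, the ordering and $\cT$ uniformly and independently. Each demand is then uniform over the database, so $\mathbb E|\mathcal U_{j_i}|=D(\mathbf a)F$. A bit stored at $r$ receivers avoids $j_1,\dots,j_i$ with probability $\binom{K_R-i}r/\binom{K_R}r$. If it is stored at $t$ transmitters, these all lie in $\cT$ with probability $\binom st/\binom{K_T}t$. Since $\sum_{i>s}\binom{K_R-i}r=\binom{K_R-s}{r+1}$, we have $\mathbb E|\cB|=sE_s(\mathbf a)F$. Averaging \eqref{eq:genie} gives
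\begin{align}
\big(D(\mathbf a)+E_s(\mathbf a)\big)F\le T(\log P+O(1))+o(F)
\end{align}
for every $s$. The maximum of the left-hand side over $s$ is at least $\tau_{\rm LP}F$. Letting $F\to\infty$ and then $P\to\infty$ proves Theorem \ref{thm:conv}.

\begin{remark}
For every network, $\tau^*\le2\tau_{\rm LP}$. To see this, take an optimal $\mathbf a$ and keep at most one transmitter copy of each bit. Call the result $\mathbf a'$. The first construction of Section \ref{sec:three}, with $e=E_1(\mathbf a')$, achieves $D(\mathbf a)+E_1(\mathbf a')$. The inequality $\binom{K_R-1}{r+1}\le\binom{K_R-K_T}{r+1}+K_T\binom{K_R-1}r$ gives $E_1(\mathbf a')\le\max_sE_s(\mathbf a)+D(\mathbf a)$.
\end{remark}

\section{Conclusion}
We determined the minimum NDT of cache-aided interference networks under uncoded prefetching for all cache sizes when there are at most three receivers or two transmitters. We also determined it for every network size when only the transmitters have caches and these are small. In each case, the optimum is reached by neutralizing interference modulo an aligned space shared by all subfiles. Whether $\tau^*=\tau_{\rm LP}$ holds for all networks remains open, as does the tradeoff under coded prefetching.

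\appendices
\section{Proof of Lemma \ref{lem:design}}\label{app:design}
\subsection{The Alignment Factor}
Take a design and an $\mathbb F$-basis $\{\theta_{j,i}\}$ of each $\mathcal I_j$. Let $g_1,\dots,g_M\in\mathbb F$ be the coordinates of all interference terms in these bases. Let $\mathcal W_\nu$ be the $\Bbbk$-span of the monomials of degree at most $\nu$ in $g_1,\dots,g_M$, and let $w_\nu$ be its dimension. The sequence $w_\nu$ is nondecreasing and at most $(\nu+1)^M$, so $\liminf_\nu w_{\nu+1}/w_\nu=1$.

Replace each beam $\mathbf u$ by the products $\mathbf u\omega$, where $\omega$ runs over a basis of $\mathcal W_\nu$. The interference at receiver $j$ now lies in $\sum_i\mathcal W_{\nu+1}\theta_{j,i}\subseteq\mathcal I_j$. The desired terms are $\Bbbk$-linearly independent modulo $\mathcal I_j$, because $\mathcal W_\nu\subseteq\mathbb F$. This is a design with $\mathbb F=\Bbbk$ and profile $((w_\nu n_m),(w_{\nu+1}e_j))$.

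\subsection{Superposition}
Profiles of designs with $\mathbb F=\Bbbk$ can be added. Embed the two fields in a common extension of $\Bbbk(\mathbf H)$, multiply the beams and interference spaces of the second design by a new indeterminate, and take the union of the beams and the sum of the spaces.

Now approximate the coefficients in the hypothesis by rationals and discard surplus beams. For every $\epsilon>0$ and some large $\sigma$, we obtain a single design with $\mathbb F=\Bbbk$ and
\begin{align}
\sigma(\kappa_m-\epsilon)\le n_m\le\sigma\kappa_m,\qquad e_j\le\sigma(e+\epsilon).
\end{align}
The terms received at each receiver span a $\Bbbk$-space of dimension at most $N=\lfloor\sigma(D+e+\epsilon)\rfloor$.

\subsection{Decodability}
We may assume that $\mathbb L$ is finitely generated over $\Bbbk$. Extend the entries of $\mathbf H$ to a transcendence basis $(\mathbf H,\boldsymbol\zeta)$. Fix complex vectors $\boldsymbol\zeta(1),\dots,\boldsymbol\zeta(N)$ whose entries are algebraically independent over $\Bbbk$. Almost surely, these entries and those of the channels $\mathbf H(1),\dots,\mathbf H(N)$ in a block of $N$ slots are jointly algebraically independent. The substitution $(\mathbf H,\boldsymbol\zeta)\mapsto(\mathbf H(\eta),\boldsymbol\zeta(\eta))$ then extends in finitely many ways to a $\Bbbk$-embedding $\phi_\eta:\mathbb L\to\mathbb C$, and we choose one measurably. Each beam $\mathbf u$ carries one symbol per block, sent in slot $\eta$ along $\phi_\eta(\mathbf u)$.

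The fields $\phi_\eta(\mathbb L)$ are algebraically independent over the algebraically closed field $\Bbbk$, and hence linearly disjoint. Let $f_1,\dots,f_l\in\mathbb L$ be $\Bbbk$-linearly independent, with $l\le N$. Then $\det[\phi_\eta(f_i)]_{\eta,i\in[l]}\ne0$ by induction on $l$. Indeed, the cofactors of the last row are nonzero elements of the field generated by the first $l-1$ images, and the $\phi_l(f_i)$ remain linearly independent over that field.

Consequently, each receiver can isolate each of its desired symbols by zero forcing. After the block is scaled to meet the power constraint, the symbol sees a scalar Gaussian channel with signal-to-noise ratio $GP$, where $G>0$ almost surely and does not depend on $P$. Gaussian coding across blocks achieves $\mathbb E\log(1+GP)\ge(1-o(1))\log P$ bits per block at each intended receiver, by Fatou's lemma. Thus at least $(\kappa_m-\epsilon)F$ bits of each message are delivered with NDT at most $D+e+\epsilon$. The remaining bits are sent one message at a time, with NDT $O(\epsilon)$. Letting $\epsilon\to0$ completes the proof.

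\section{Proof of Lemma \ref{lem:curve}}\label{app:curve}
Take $\mathbb F=\mathbb C$ and $\mathbb L=\mathbb C(C)$, and let $g$ be the genus. Write $\mathcal L(\Delta)$ for the space of functions whose poles are bounded by a divisor $\Delta$. A general divisor class of degree $g-1$ has no sections. Choose $\Lambda$ in such a class with support disjoint from all $\Xi_m$. By the Riemann--Roch theorem, $\dim\mathcal L(\Lambda+\Delta)=\deg\Delta$ for every effective $\Delta$. Hence $\mathcal I_j\triangleq\mathcal L(\Lambda+\Delta_j)$ has dimension $\deg\Delta_j$. Moreover, every principal part of order at most $i$ at a point $\xi\in\Xi_m$ is attained by a unique function in $\mathcal L(\Lambda+i\xi)$.

For $\xi\in\Xi_m$ and $b_\xi<i\le c_\xi$, let the beam $\mathbf u$ have entries in $\mathcal L(\Lambda+i\xi)$ and the same principal part at $\xi$ as $z^{-i}\mathbf v_\xi$. It is supported on $\cS$. Away from $\xi$, the function $\mathbf h_j\mathbf u$ obeys the pole bounds of $\mathcal I_j$. At $\xi$, it exceeds them by the pole order of $z^{-i}\mathbf h_j^\xi\mathbf v_\xi$.

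If $j\in\bQ$, there is no excess, so $\mathbf h_j\mathbf u\in\mathcal I_j$. If $j\in\cQ$, the excess is exactly $i-\ord_\xi(\mathbf h_j^\xi\mathbf v_\xi)\ge1$. Any two beams desired by receiver $j$ therefore have their excess poles at different points or with different orders. They are thus linearly independent modulo $\mathcal I_j$.

\section{Proof of Lemma \ref{lem:poly}}\label{app:poly}
\subsection{An Inequality for Symmetric Polynomials}
Let $g\ne0$ be a symmetric homogeneous polynomial of degree $d$ in $n\ge2$ variables. Let $\alpha_i$ be the least total degree in $r_1,\dots,r_i$ of a monomial of $g$, and put $\omega_i=id/n-\alpha_i$, so that $\omega_0=\omega_n=0$. Let $\beta_c$ be the multiplicity of $g$ along $\{r_1=\dots=r_c\}$, with $\beta_1=0$. We claim that
\begin{align}\label{eq:sym}
\omega_i\ge i(n-i)\frac{\beta_c}{c(c-1)},\qquad0\le i\le n,\quad2\le c\le n.
\end{align}

Expand $g=\sum_{l=l_0}^{l_1}r_n^lg_l$ with $g_{l_0},g_{l_1}\ne0$. By symmetry, $l_0=d/n-\omega_1$ and $l_1=d/n+\omega_{n-1}$. Some derivative of $g$ of order $\beta_{n-1}$ in $r_1,\dots,r_{n-1}$ is not identically zero on $\{r_1=\dots=r_{n-1}\}$. By homogeneity, it restricts to a nonzero polynomial in $r_n$ when the other variables equal $1$. This polynomial has exponents between $l_0$ and $l_1$, and it vanishes at $r_n=1$ to order at least $\beta_n-\beta_{n-1}$. Therefore
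\begin{align}\label{eq:step}
\beta_n\le\beta_{n-1}+\omega_1+\omega_{n-1}.
\end{align}
For $n=2$, this is \eqref{eq:sym}. For $n\ge3$ we use induction. Put
\begin{align}
w=\min_{1\le i\le n-1}\frac{\omega_i}{i(n-i)},\qquad w'=\max_{2\le c\le n-1}\frac{\beta_c}{c(c-1)},
\end{align}
and let $i$ attain the minimum. Both $g_{l_0}$ and $g_{l_1}$ are symmetric and homogeneous in $n-1$ variables, with multiplicity at least $\beta_c$ along $\{r_1=\dots=r_c\}$ for $c\le n-1$. Also, $\alpha_i(g_{l_1})\ge\alpha_i$ and $\alpha_{i-1}(g_{l_0})\ge\alpha_i-l_0$. The induction hypothesis gives
\begin{align}
i(n-1-i)w'&\le\omega_i(g_{l_1})\le\omega_i-\frac{i}{n-1}\,\omega_{n-1},\\
(i-1)(n-i)w'&\le\omega_{i-1}(g_{l_0})\le\omega_i-\frac{n-i}{n-1}\,\omega_1.
\end{align}
Divide these by $i$ and $n-i$, respectively, and add. Since $\omega_i=i(n-i)w$, we obtain
\begin{align}\label{eq:ends}
\omega_1+\omega_{n-1}\le(n-1)\big(nw-(n-2)w'\big).
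\end{align}
The left-hand side is at least $2(n-1)w$, so $w'\le w$. Substituting \eqref{eq:ends} and $\beta_{n-1}\le(n-1)(n-2)w'$ into \eqref{eq:step} gives $\beta_n\le n(n-1)w$. This proves \eqref{eq:sym}.

\subsection{Proof of \eqref{eq:poly}}
The weights $\kappa_m$ are invariant under permutations of the receivers and under the exchange of the two transmitters, which replaces every $r_j$ by $1/r_j$. Replacing $f$ by the product of its $2\cdot K!$ images multiplies both sides of \eqref{eq:poly} by the same number. We may therefore assume that $f$ is invariant, of multidegree $(\delta,\dots,\delta)$.

Let $\sigma_i$ be the multiplicity of $f$ along $\{r_1=\dots=r_i=0\}$, which equals its multiplicity along $\{r_1=\dots=r_i=\infty\}$. In affine coordinates, every monomial of $f$ then has degree between $\sigma_i$ and $i\delta-\sigma_i$ in any $i$ variables.

Take a nonzero homogeneous component $g$ of $f$, of degree $d$, and put $w=\max_{2\le c\le K}\beta_c/(c(c-1))$ for this $g$. The ideals of the diagonals are homogeneous, so the multiplicity of $f$ along $\{r_1=\dots=r_i\}$ is at most $\beta_i\le i(i-1)w$. By \eqref{eq:sym} with $n=K$,
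\begin{align}
2i(K-i)w\le\omega_i+\omega_{K-i}=(d-\alpha_{K-i})-\alpha_i\le i\delta-2\sigma_i.
\end{align}
The case $i=1$ shows that $\delta'\triangleq\delta-2(K-1)w\ge0$. In general we get $2\sigma_i\le i\delta'+2i(i-1)w$. Using \eqref{eq:E12}, we conclude that
\begin{align}
\sum_m\kappa_m\mult_{\Sigma_m}f
&\le\sum_{i=1}^{K-1}\binom Ki\Big[x_i\,i\delta'+(2x_i+y_i)\,i(i-1)w\Big]\nonumber\\
&=K\delta'E_1+2K(K-1)wE_2\ \le\ K\delta e.
\end{align}

\end{document}
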